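\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A local clique-to-clique density theorem\\ in $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Li, Li, Wang and Wang found the least number of copies of $K_t$ that $\alpha n$ vertices can span in an $n$-vertex $K_r$-free graph of given edge density. They asked for the corresponding result when a clique density is given instead. We answer their question. For all $2\le p\le t\le r-1$ and all admissible $\alpha$ and $\gamma$, we determine the largest $\beta$ such that, in every $n$-vertex $K_r$-free graph with at least $\gamma n^p$ copies of $K_p$, any $\alpha n$ vertices span at least $\beta n^t$ copies of $K_t$. The bound has no error term, and complete multipartite graphs show that it is sharp. It holds asymptotically in $H$-free graphs whenever $\chi(H)=r$. The range $p\le t$ cannot be enlarged: for every $p>t$ there are parameters for which no complete multipartite graph is extremal.
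\end{abstract}

\section{Introduction}

\subsection{Background and motivation on clique-to-clique density}

A basic question of extremal graph theory asks how many cliques of one order are forced by a given number of cliques of another order. Let $e_j(a)$ denote the $j$-th elementary symmetric polynomial in the entries of a vector $a$. The complete multipartite graph with parts of sizes $a_in$ then has $e_j(a)n^j$ copies of $K_j$. We write $x^{[m]}$ for $m$ consecutive entries equal to $x$.

\begin{theorem}[The clique-to-clique density theorem \cite{Rei,MWZ,LLZ}]\label{thm:global}
Let $2\le p<t\le s$, and let $u=(x^{[s-1]},y)$ have sum $1$, where $0\le y\le x$. An $n$-vertex graph with $e_t(u)n^t$ copies of $K_t$ has at most $e_p(u)n^p$ copies of $K_p$.
\end{theorem}

The case $p=2$ was conjectured by Lov\'asz and Simonovits \cite{LS}. It was proved by Razborov \cite{Raz} for $t=3$, by Nikiforov \cite{Nik} for $t=4$, and by Reiher \cite{Rei} for all $t$. The general case was obtained in 2026 by Ma, Wang and Zhu \cite{MWZ} and, independently, by Li, Liu and Zhang \cite{LLZ}.

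Li, Li, Wang and Wang \cite{LLWW} introduced a local form of the question, in which the graph is $K_r$-free and the cliques are counted inside an arbitrary set of prescribed size. They solved the case $p=2$ of the following problem, and in their concluding remarks they proposed its extension to the clique-to-clique setting.

\begin{problem}\label{prob}
Let $2\le p,t\le r-1$, $0<\alpha\le1$ and $0\le\gamma\le\binom{r-1}{p}(r-1)^{-p}$. If an $n$-vertex $K_r$-free graph has at least $\gamma n^p$ copies of $K_p$, how many copies of $K_t$ must every set of at least $\alpha n$ vertices span?
\end{problem}

By Zykov's theorem \cite{Zyk}, no larger value of $\gamma$ can occur.

For $p=2$ it is enough to bound the number of edges in the set and then apply Theorem~\ref{thm:global}, and this is the route taken in \cite{LLWW}. For $p\ge3$, passing to edges loses information. Moreover, a copy of $K_p$ can meet the set in any number of vertices. Hence cliques of all orders up to $p$ inside the set enter the count, and each contributes according to its neighbourhood outside.

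\subsection{Our results}

We solve Problem~\ref{prob} whenever $p\le t$, and we show that the solution does not extend to any pair $p>t$. Throughout, $q=r-1$.

We begin with sets that span no copy of $K_t$. Here no relation between $p$ and $t$ is needed.

\begin{theorem}\label{thm:free}
Let $2\le p,t\le q$ and $\frac{t-1}{q}\le\alpha\le1$. Put $x=\frac{\alpha}{t-1}$ and $z=\frac{1-\alpha}{q-t+1}$. If an $n$-vertex $K_r$-free graph has a $K_t$-free set of at least $\alpha n$ vertices, then it has at most $e_p(x^{[t-1]},z^{[q-t+1]})\,n^p$ copies of $K_p$.
\end{theorem}

For $p=2$ this is \cite[Theorem 1.5]{LLWW}; see also Li and Lu \cite{LL}.

Next we describe the extremal examples. A \emph{staircase} is a vector
\[
u=(x^{[s-1]},y,0^{[q-s]})\in\R^q,\qquad 1\le s\le q,\quad 0\le y\le x.
\]
For $w\ge0$, its \emph{filling} $u^{+w}$ is the unique vector of the form
\[
(\max\{u_1,z\},\dots,\max\{u_q,z\})
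\]
with sum $e_1(u)+w$. We always take $z$ to be the last entry of $u^{+w}$.

For $\alpha/q\le x\le\alpha$, let $u(\alpha,x)$ be the staircase with first entry $x$ and sum $\alpha$, and let $c(\alpha,x)=u(\alpha,x)^{+(1-\alpha)}$. Both vectors depend continuously on $x$. The complete $q$-partite graph with part ratios $c(\alpha,x)$ contains a set with part ratios $u(\alpha,x)$. Define
\begin{equation}\label{eq:beta}
\begin{aligned}
x^*&=\max\{x\in[\alpha/q,\alpha]: e_p(c(\alpha,x))\ge\gamma\},\\
\beta=\beta(r,p,t,\alpha,\gamma)&=e_t(u(\alpha,x^*)).
\end{aligned}
\end{equation}
The maximum exists because $c(\alpha,\alpha/q)=(1/q,\dots,1/q)$.

To make this explicit, write $x=x^*$ and $u(\alpha,x)=(x^{[s-1]},y,0^{[q-s]})$ with $y>0$, and let $z$ be the last entry of $c(\alpha,x)$. There are three cases.
\begin{enumerate}
\item If $s<t$, then $\beta=0$.
\item If $s\ge t$ and $y\le z$, then
\[
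z=\frac{1-(s-1)x}{q-s+1}\qquad\text{and}\qquad e_p(x^{[s-1]},z^{[q-s+1]})=\gamma .
\]
\item If $s\ge t$ and $y>z$, then
\[
z=\frac{1-\alpha}{q-s}\qquad\text{and}\qquad e_p(x^{[s-1]},y,z^{[q-s]})=\gamma .
\]
\end{enumerate}
In the last two cases,
\[
\beta=\binom{s-1}{t}x^t+\binom{s-1}{t-1}x^{t-1}\bigl(\alpha-(s-1)x\bigr).
\]
These are the three constructions of \cite{LLWW}, now parametrised by their $K_p$-density. The following is our main result.

\begin{theorem}\label{thm:main}
Let $2\le p\le t\le q$, $0<\alpha\le1$ and $0\le\gamma\le\binom qp q^{-p}$, and let $\beta$ be given by \eqref{eq:beta}. In every $n$-vertex $K_r$-free graph with at least $\gamma n^p$ copies of $K_p$, every set of at least $\alpha n$ vertices spans at least $\beta n^t$ copies of $K_t$. No larger constant has this property.
\end{theorem}

The case $p=2$ is the main theorem of \cite{LLWW}. The case $\alpha=1$, with $r$ large, is Theorem~\ref{thm:global}.

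As an example, consider a $K_4$-free graph with $\frac4{125}n^3$ triangles. By Theorem~\ref{thm:main}, any $\alpha n$ of its vertices span at least $\frac4{25}(\alpha-\frac45)n^3$ triangles, and this is sharp for every $\alpha\ge\frac45$. These triangles only guarantee the edge density $3(4/125)^{2/3}$, and at that density the theorem of \cite{LLWW} gives no triangle when $\alpha\le0.86$.

The same constant governs every forbidden graph of chromatic number $r$.

\begin{theorem}\label{thm:H}
Let the parameters be as in Theorem~\ref{thm:main}, and let $H$ be a graph with $\chi(H)=r$. In every $n$-vertex $H$-free graph with at least $\gamma n^p$ copies of $K_p$, every set of at least $\alpha n$ vertices spans at least $(\beta-o(1))n^t$ copies of $K_t$. No larger constant has this property.
\end{theorem}

Finally we consider $p>t$. It is convenient to use vertex-weighted graphs, which are defined in Section~\ref{sec:proofs} and record the clique densities of blow-ups. Consider all $K_r$-free weighted graphs of total weight $1$ and $K_p$-density at least $\gamma$. Let $\beta^*=\beta^*(r,p,t,\alpha,\gamma)$ be the infimum of the $K_t$-density spanned by a set of weight $\alpha$ in such a graph. We shall prove that $\beta^*=\beta$ when $p\le t$.

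\begin{theorem}\label{thm:beyond}
Let $2\le t<p\le q$.
\begin{enumerate}
\item[(i)] The infimum $\beta^*$ is attained by a weighted graph with fewer than $R(3,r)+r$ vertices, where $R(3,r)$ is the Ramsey number.
\item[(ii)] We have $\beta^*=0$ if and only if $\beta=0$.
\item[(iii)] Let $0<\gamma<\binom qp q^{-p}$. For every $\alpha$ sufficiently close to $1$, no complete multipartite graph attains $\beta^*$. In particular, $\beta^*<\beta$.
\end{enumerate}
\end{theorem}

The main step is Theorem~\ref{thm:ext} below. It says that if the clique counts of a set are bounded by those of a staircase, then the clique counts of the whole graph are bounded by those of its filling. Its proof rests on a Minkowski-type inequality for $K_r$-free graphs (Lemma~\ref{lem:mink}). The idea of maximising the defect in a weighted counterexample and then passing to neighbourhoods comes from \cite{Raz,Nik,Rei}. We also include a short proof of Theorem~\ref{thm:global}, so that our results do not depend on any recent preprint.

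\section{Proofs of Theorems \ref{thm:free} and \ref{thm:main}}\label{sec:proofs}

A \emph{weighted graph} is a finite simple graph $G$ with weights $\mu(v)\ge0$ on its vertices. The \emph{support} is the set of vertices of positive weight. For $S\subseteq V(G)$, put
\[
k_j(S)=\sum_{\substack{K\subseteq S\\ K\text{ a $j$-clique}}}\ \prod_{v\in K}\mu(v).
\]
We write $k_j(G)=k_j(V(G))$ and
\[
d_p(v)=k_{p-1}(N(v))=\frac{\partial k_p(G)}{\partial\mu(v)}.
\]
Thus $k_1(S)$ is the weight of $S$. When $k_1(G)=1$, we call $k_j(S)$ the \emph{$K_j$-density} of $S$.

A clique meets an independent set in at most one vertex. So, if all other weights are fixed, each $k_j(S)$ is an affine function of the weights on an independent set. This is the basis of Zykov's symmetrization \cite{Zyk}, and we use it repeatedly.

An ordinary $n$-vertex graph is given the weights $1/n$. If a set $U$ has more than $\alpha n$ vertices, we split each of its vertices into two nonadjacent twins that share its weight, and keep one twin from each pair so as to obtain a set of weight exactly $\alpha$. This preserves the clique number and every $k_j(G)$, and it does not increase $k_t(U)$. Hence it suffices to treat sets of weight exactly $\alpha$ in weighted graphs of total weight $1$.

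For a vector $a$, let $a^{(i)}$ be the vector obtained by deleting its $i$-th entry. For $a\in\R^q$ we have
\begin{equation}\label{eq:euler}
\sum_{i=1}^q e_{p-1}(a^{(i)})=(q-p+1)e_{p-1}(a),\qquad
\sum_{i=1}^q a_i\,e_{p-1}(a^{(i)})=p\,e_p(a).
\end{equation}
Besides Hall's theorem and the inequalities of Newton and Maclaurin, we use two classical results.

\begin{lemma}[Marcus and Lopes \cite{ML}]\label{lem:ML}
For $1\le p\le q$ and $a,b\in\R_{\ge0}^q$, we have $e_p(a+b)^{1/p}\ge e_p(a)^{1/p}+e_p(b)^{1/p}$.
\end{lemma}

\begin{lemma}[Bollob\'as \cite{Bol}]\label{lem:Bol}
Let $2\le p<t\le\ell+1$ and $x>0$. If a weighted graph $G$ has $k_1(G)=\ell x$ and $k_t(G)\le\binom\ell t x^t$, then $k_p(G)\le\binom\ell p x^p$.
\end{lemma}

Indeed, Bollob\'as proved that the $K_t$-density of a graph, as a function of its $K_p$-density, is at least the piecewise linear interpolation of the points
\[
\Bigl(\tbinom\ell p\ell^{-p},\tbinom\ell t\ell^{-t}\Bigr),\qquad \ell\ge t-1.
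\]
This interpolation is strictly increasing, and the bound passes to weighted graphs by taking blow-ups.

\subsection{A Minkowski-type inequality for $K_r$-free graphs}

\begin{lemma}\label{lem:mink}
Let $2\le p\le q$, $1\le s\le q$ and $c_1\ge\dots\ge c_q>0$. Let $G$ be a $K_{q+1}$-free weighted graph, and let $v_s,\dots,v_q$ be distinct, pairwise adjacent vertices of $G$. Then
\begin{equation}\label{eq:mink}
(q-p+1)c_1k_{p-1}(G)-\sum_{i=s}^q(c_1-c_i)d_p(v_i)\ \ge\ p\,k_p(G)^{1-1/p}e_p(c)^{1/p}.
\end{equation}
\end{lemma}

When all $c_i$ are equal, this is the Maclaurin inequality for graphs \cite{Kha,SS,FR}. The reduction to a clique below follows the method used for that inequality; see \cite{NikM}.

\begin{proof}
For a clique $K$, let $I(K)=\{i\in\{s,\dots,q\}:K\subseteq N(v_i)\}$. The set $K$ together with the vertices $v_i$, $i\in I(K)$, is a clique of order $|K|+|I(K)|$. Hence
\begin{equation}\label{eq:hall}
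|I(K)|\le q-|K|.
\end{equation}
The left-hand side of \eqref{eq:mink} equals
\[
L=\sum_K\omega(K)\prod_{v\in K}\mu(v),\qquad\text{where}\quad
\omega(K)=(q-p+1)c_1-\sum_{i\in I(K)}(c_1-c_i),
\]
and $K$ ranges over the $(p-1)$-cliques. The coefficients $\omega(K)$ do not depend on the weights, and they are nonnegative by \eqref{eq:hall}. So we may assume that $k_p(G)>0$.

Among all weightings of $G$ for which $k_p(G)$ is no smaller and $L$ is no larger, choose one whose support $Q$ is as small as possible. It suffices to prove \eqref{eq:mink} for this weighting. Every $v\in Q$ has $d_p(v)>0$, since otherwise we could set its weight to zero.

Suppose that distinct $v,v'\in Q$ are nonadjacent. Add $\theta/d_p(v)$ to $\mu(v)$ and subtract $\theta/d_p(v')$ from $\mu(v')$. This preserves $k_p(G)$, and $L$ is affine in $\theta$. The weights remain nonnegative on a compact interval of values of $\theta$. At one of its ends $L$ is no larger and the support is smaller, a contradiction. Thus $Q$ is a clique.

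Give each $v\in Q$ the list $[q]\setminus I(\{v\})$. For nonempty $K\subseteq Q$, the union of the lists of its vertices is $[q]\setminus I(K)$, which has at least $|K|$ elements by \eqref{eq:hall}. Hall's theorem gives an injection $\phi:Q\to[q]$ with $\phi(v)\notin I(\{v\})$ for all $v\in Q$. Then $I(K)\cap\phi(K)=\emptyset$ for every $K\subseteq Q$. If $|K|=p-1$, it follows that
\[
\omega(K)\ge(q-p+1)c_1-\sum_{i\in[q]\setminus\phi(K)}(c_1-c_i)=\sum_{i\in[q]\setminus\phi(K)}c_i .
\]
Define $b\in\R^q$ by $b_{\phi(v)}=\mu(v)$ for $v\in Q$, with all other entries zero. Then $k_p(G)=e_p(b)$ and
\[
L\ge\sum_{i=1}^qc_i\,e_{p-1}(b^{(i)})=\frac{d}{d\theta}e_p(b+\theta c)\Big|_{\theta=0}.
\]
By Lemma~\ref{lem:ML}, $e_p(b+\theta c)\ge\bigl(e_p(b)^{1/p}+\theta e_p(c)^{1/p}\bigr)^p$ for $\theta\ge0$, with equality at $\theta=0$. Comparing the derivatives at $0$ gives \eqref{eq:mink}.
\end{proof}

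\subsection{An upper bound on the number of cliques of $K_r$-free graphs}

\begin{theorem}\label{thm:ext}
Let $1\le p\le q$, let $u\in\R^q$ be a staircase, and let $w\ge0$. Let $G$ be a $K_{q+1}$-free weighted graph with a partition $V(G)=U\cup W$ such that
\[
k_j(U)\le e_j(u)\quad\text{for }1\le j\le p,\qquad\text{and}\qquad k_1(W)\le w.
\]
Then $k_p(G)\le e_p(u^{+w})$.
\end{theorem}

\begin{proof}
We use induction on $p$, for all $q$ simultaneously. The case $p=1$ is immediate. Let $p\ge2$, write $u=(x^{[s-1]},y,0^{[q-s]})$, and put $F(\theta)=e_p(u^{+\theta})$. The function $F$ is continuous and nondecreasing.

Suppose that $k_p(G)>F(w)$. For some $\eps>0$, the quantity
\[
\Psi=k_p(G)-F(k_1(W))-\eps k_1(W)
\]
is then positive. Keep the weights on $U$ fixed. Among all weightings of $W$ of total weight at most $w$, choose one that maximises $\Psi$ and, subject to this, has the smallest support $D\subseteq W$.

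From now on, $w$ denotes the total weight of this weighting. Put $c=u^{+w}$ and $z=c_q$. Since $\Psi>0$, we have
\begin{equation}\label{eq:excess}
k_p(G)>e_p(c).
\end{equation}
As $k_p(U)\le e_p(u)$, it follows that $w>0$. Consequently
\[
c_1\ge\dots\ge c_q=z>u_q\ge0,\qquad\text{and}\qquad c_i=c_1\ \text{ for all }i<s.
\]

\begin{claim}\label{cl:D}
The set $D$ is a clique, and $d_p(v)>e_{p-1}(c^{(q)})$ for every $v\in D$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:D}]
Suppose that distinct $v,v'\in D$ are nonadjacent, with $d_p(v)\ge d_p(v')$. Moving all the weight of $v'$ to $v$ does not decrease $\Psi$ and makes the support smaller. This is impossible, so $D$ is a clique.

When $w$ decreases slightly, the entries of $u^{+w}$ that change are those with $u_i<z$. They all equal $z$, and they share the decrease equally. Hence the left derivative of $F$ at $w$ is $e_{p-1}(c^{(q)})$. Decreasing the weight of a vertex $v\in D$ cannot increase $\Psi$, so $d_p(v)\ge e_{p-1}(c^{(q)})+\eps$.
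\end{proof}

We distinguish two cases according to the size of $D$.

\medskip
\noindent\textbf{Case 1.} \emph{$|D|\le q-s$.}
\medskip

Here $s\le q-1$. The last $q-s$ entries of $u$ are zero and are raised to $z$, so $w\ge(q-s)z$. Therefore some $v\in D$ has weight at least $z$.

The graph $G[N(v)]$ is $K_q$-free, and $k_1(W\cap N(v))\le w-z$. Since $u_q=0$, the vector $u^{(q)}$ is a staircase in $\R^{q-1}$, and
\[
k_j(U\cap N(v))\le e_j(u)=e_j(u^{(q)})\qquad\text{for }1\le j\le p-1.
\]
Moreover, $(u^{(q)})^{+(w-z)}=c^{(q)}$. The induction hypothesis for $G[N(v)]$ gives $d_p(v)\le e_{p-1}(c^{(q)})$, contrary to Claim~\ref{cl:D}.

\medskip
\noindent\textbf{Case 2.} \emph{$|D|\ge q-s+1$.}
\medskip

Choose distinct vertices $v_s,\dots,v_q\in D$. As $c_q$ is the smallest entry of $c$, Claim~\ref{cl:D} gives
\[
d_p(v_i)>e_{p-1}(c^{(q)})\ge e_{p-1}(c^{(i)})\qquad\text{for }s\le i\le q.
\]
The induction hypothesis for $G$ itself gives $k_{p-1}(G)\le e_{p-1}(c)$. Substitute these bounds into Lemma~\ref{lem:mink}. Since $c_1-c_i=0$ for $i<s$, the sum may be extended to all $i$, and \eqref{eq:euler} yields
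\begin{align*}
p\,k_p(G)^{1-1/p}e_p(c)^{1/p}
&\le(q-p+1)c_1e_{p-1}(c)-\sum_{i=1}^q(c_1-c_i)e_{p-1}(c^{(i)})\\
&=\sum_{i=1}^qc_i\,e_{p-1}(c^{(i)})=p\,e_p(c).
\end{align*}
Since $e_p(c)>0$, we obtain $k_p(G)\le e_p(c)$, contrary to \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $U$ be a $K_t$-free set of weight $\alpha$, and put $u=(x^{[t-1]},0^{[q-t+1]})$. Then $k_1(U)=e_1(u)$, and $k_j(U)=0=e_j(u)$ for $j\ge t$. For $2\le j<t$, Lemma~\ref{lem:Bol} with $\ell=t-1$ gives $k_j(U)\le e_j(u)$. Theorem~\ref{thm:ext} now gives $k_p(G)\le e_p(u^{+(1-\alpha)})$. Finally, $\alpha\ge(t-1)/q$ means that $z\le x$, so $u^{+(1-\alpha)}=(x^{[t-1]},z^{[q-t+1]})$.
\end{proof}

\subsection{The global theorem for weighted graphs}

The next lemma is Theorem~\ref{thm:global} in weighted form, so its statement is due to \cite{Rei,MWZ,LLZ}. We have not seen the proof below elsewhere. Its point is to keep $x$ fixed and let the total weight vary, which makes the extremal function affine.

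\begin{lemma}\label{lem:global}
Let $2\le p<t\le s$ and $u=(x^{[s-1]},y)$, where $x>0$ and $0\le y\le x$. If a weighted graph $G$ has $k_1(G)=e_1(u)$ and $k_t(G)=e_t(u)$, then $k_p(G)\le e_p(u)$.
\end{lemma}

\begin{proof}
Fix $x$, $s$ and the graph $G$. For an arbitrary weighting $\mu$ of $G$, put
\[
y(\mu)=k_1(G)-(s-1)x,\qquad
\Delta_j(\mu)=k_j(G)-\binom{s-1}{j}x^j-\binom{s-1}{j-1}x^{j-1}y(\mu).
\]
Let $\mathcal C$ be the compact set of weightings with $0\le y(\mu)\le x$ and $\Delta_t(\mu)=0$. We must show that $\Delta_p\le0$ on $\mathcal C$. By Lemma~\ref{lem:Bol} with $\ell=s-1$ and $\ell=s$, this holds whenever $y(\mu)\in\{0,x\}$.

Suppose that it fails. Choose $\mu\in\mathcal C$ with $\Delta_p(\mu)>0$ whose support is as small as possible. Then $0<y(\mu)<x$.

\begin{claim}\label{cl:clique}
The support of $\mu$ is a clique.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:clique}]
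Suppose that it contains distinct nonadjacent vertices $v,v'$. The functions $y(\mu)$, $\Delta_p$ and $\Delta_t$ are affine in $(\mu(v),\mu(v'))$. So this plane contains a line through the current point on which $\Delta_t=0$.

Follow the line, in a direction in which $\Delta_p$ does not decrease, to its last point in $\mathcal C$. At that point $\Delta_p>0$, so $y(\mu)\notin\{0,x\}$. Hence one of the two weights has become zero, contrary to the choice of $\mu$.
\end{proof}

Put $u=(x^{[s-1]},y(\mu))$. By Claim~\ref{cl:clique}, the positive weights form a vector $b$ with
\[
e_1(b)=e_1(u),\qquad e_t(b)=e_t(u)>0,\qquad e_p(b)>e_p(u).
\]
Replace $b$ by a nonnegative vector of the same length that maximises $e_p$ subject to these two equations.

\begin{claim}\label{cl:stair}
At most one positive entry of $b$ is smaller than its largest entry.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:stair}]
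Otherwise we may assume that $b_1>b_2\ge b_3>0$. Let $\rho_j$ be the $j$-th elementary symmetric polynomial in the remaining entries, with $\rho_0=1$ and $\rho_{-1}=0$. Since $e_t(b)>0$, we have $\rho_0,\dots,\rho_{t-3}>0$. For small $\eps>0$, the cubic
\[
(X-b_1)(X-b_2)(X-b_3)+\eps(\rho_{t-3}X+\rho_{t-2})
\]
has the signs $-,+,-,+$ at $0$, $b_2$, $(b_1+b_2)/2$, $b_1$. It therefore has three positive roots.

Replace $b_1,b_2,b_3$ by these roots. The first, second and third elementary symmetric polynomials of the triple change by $0$, $\eps\rho_{t-3}$ and $-\eps\rho_{t-2}$, respectively. Thus $e_1(b)$ is unchanged, and for $j\ge2$ the value $e_j(b)$ changes by
\[
\eps(\rho_{t-3}\rho_{j-2}-\rho_{t-2}\rho_{j-3}).
\]
This is zero for $j=t$. For $j=p$ it is positive: this is clear if $p=2$, and if $p\ge3$ it follows from Newton's inequalities, which give $\rho_i^2>\rho_{i-1}\rho_{i+1}$ for $1\le i\le t-3$. This contradicts the choice of $b$.
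\end{proof}

By Claim~\ref{cl:stair}, the positive entries of $b$ form a vector of the same shape as $u$, with at least $t$ entries and the same sum $A=e_1(u)$. For $m\ge t$ and $A/m<\xi<A/(m-1)$,
\[
\frac{d}{d\xi}\,e_t\bigl(\xi^{[m-1]},A-(m-1)\xi\bigr)=-(m-1)\binom{m-2}{t-2}\xi^{t-2}(m\xi-A)<0 .
\]
Consecutive intervals fit together continuously. Hence a vector of this shape is determined by its sum and its positive value of $e_t$. So the positive entries of $b$ are those of $u$, contrary to $e_p(b)>e_p(u)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a $K_r$-free weighted graph with $k_1(G)=1$ and $k_p(G)\ge\gamma$, and let $U$ have weight $\alpha$. Suppose that
\[
k_t(U)<\beta=e_t(u(\alpha,x^*)).
\]
Then $\beta>0$, so $x^*<\alpha/(t-1)$. The function $e_t(u(\alpha,x))$ is continuous in $x$ and vanishes at $x=\alpha/(t-1)$. Hence there is an $x$ with
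\[
x^*<x\le\frac{\alpha}{t-1}\qquad\text{and}\qquad k_t(U)=e_t(u(\alpha,x)).
\]
Since $t-1\le\alpha/x\le q$, we can write $u(\alpha,x)=(x^{[s-1]},y,0^{[q-s]})$ with $t\le s\le q$. Lemma~\ref{lem:global}, applied to $G[U]$, shows that
\[
k_j(U)\le e_j(u(\alpha,x))\qquad\text{for all }1\le j\le t.
\]
Because $p\le t$, Theorem~\ref{thm:ext} applies and gives $k_p(G)\le e_p(c(\alpha,x))$. The right-hand side is less than $\gamma$, as $x>x^*$. This contradiction proves the lower bound.

For sharpness, put $u=u(\alpha,x^*)$ and $c=c(\alpha,x^*)$. If $c=(1/q,\dots,1/q)$, take the balanced complete $q$-partite graph on $n$ vertices with $q\mid n$.

Otherwise fix a small $\delta>0$ and put $c'=(1-\delta)c+\delta(1/q,\dots,1/q)$. Lemma~\ref{lem:ML} and Maclaurin's inequality give $e_p(c')>e_p(c)\ge\gamma$. Take a complete $q$-partite graph on $n$ vertices with parts of sizes $c_i'n+O(1)$.

In either case, for large $n$ the graph has at least $\gamma n^p$ copies of $K_p$. It contains a set of $\lceil\alpha n\rceil$ vertices that meets the $i$-th part in $(u_i+O(\delta))n$ vertices. This set spans $(\beta+O(\delta))n^t$ copies of $K_t$, and $\delta$ is arbitrary.
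\end{proof}

The complete multipartite graph with part ratios $c$ attains the bound exactly whenever the entries of $un$ and $cn$ are integers. In the weighted setting no rounding is needed. Hence $\beta^*\le\beta$ for all $p$ and $t$, and $\beta^*=\beta$ when $p\le t$.

\section{Local clique-to-clique density in $H$-free graphs}

As in \cite{LLWW}, the passage to $H$-free graphs rests on the Regularity Lemma. We use the following consequence of it.

\begin{lemma}[Erd\H{o}s, Frankl and R\"odl \cite{EFR}]\label{lem:EFR}
Let $\chi(H)=r$ and $\delta>0$. For all sufficiently large $n$, every $n$-vertex $H$-free graph can be made $K_r$-free by deleting at most $\delta n^2$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:H}]
If $\gamma=0$, then $\beta=0$. So let $\gamma>0$, and regard $x^*$ and $\beta$ as functions of $\gamma$.

As $\gamma'$ increases to $\gamma$, the numbers $x^*(\gamma')$ decrease to a limit $x'\ge x^*(\gamma)$. By continuity $e_p(c(\alpha,x'))\ge\gamma$, so $x'=x^*(\gamma)$. Thus, given $\eps>0$, we can choose $0<\delta<\gamma$ with $\beta(\gamma-\delta)\ge\beta(\gamma)-\eps$.

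For large $n$, Lemma~\ref{lem:EFR} gives a $K_r$-free spanning subgraph that misses at most $\delta n^2$ edges. Each edge lies in at most $n^{p-2}$ copies of $K_p$, so this subgraph has at least $(\gamma-\delta)n^p$ of them. By Theorem~\ref{thm:main}, every set of at least $\alpha n$ vertices spans at least $(\beta(\gamma)-\eps)n^t$ copies of $K_t$.

The graphs that show the sharpness of Theorem~\ref{thm:main} are $(r-1)$-partite, and hence $H$-free.
\end{proof}

\section{The range $p>t$}

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
(i) Start with a $K_r$-free weighted graph $G$ and a partition $V(G)=U\cup W$. Among all such configurations with the same values of $k_1(U)$, $k_1(W)$ and $k_t(U)$, and with $k_p(G)$ no smaller, choose one with the fewest vertices. All its weights are positive. As in Claim~\ref{cl:D}, the set $W$ is a clique, so it has fewer than $r$ vertices.

Suppose that $U$ contains three pairwise nonadjacent vertices. Then $k_1(U)$, $k_t(U)$ and $k_p(G)$ are affine in their weights. We can move along a line on which the first two are constant and the third does not decrease, until one of the weights vanishes. This contradicts minimality.

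Hence $U$ has fewer than $R(3,r)$ vertices. Only finitely many graphs remain, and the infimum is attained by compactness.

(ii) Since $0\le\beta^*\le\beta$, one direction is clear. Suppose that $\beta^*=0$. By (i), there is an admissible weighted graph with a set $U$ of weight $\alpha$ and $k_t(U)=0$. Put $x=\alpha/(t-1)$. As in the proof of Theorem~\ref{thm:free}, we have $k_j(U)\le e_j(u(\alpha,x))$ for all $j$. Theorem~\ref{thm:ext} gives $\gamma\le e_p(c(\alpha,x))$. Thus $x^*\ge\alpha/(t-1)$, and $\beta=0$.

(iii) Choose $\rho\in(0,1)$ with $\gamma=\binom qp(\rho/q)^p$, and put $\tau=\binom qt(\rho/q)^t$. Take $K_q$ with all weights $\rho/q$ and add an isolated vertex of weight $1-\rho$. This weighted graph has $K_p$-density $\gamma$ and $K_t$-density $\tau$. After splitting vertices into twins, it shows that $\beta^*\le\tau$ for every $\alpha$.

Suppose that complete multipartite graphs attain $\beta^*$ for a sequence of values of $\alpha$ tending to $1$. Each has at most $q$ parts. Pass to a subsequence along which the part weights converge to a vector $a\in\R^q_{\ge0}$. Then $e_1(a)=1$ and $e_p(a)\ge\gamma$. Since the weight outside the chosen set tends to $0$, we also have $e_t(a)\le\tau$. Maclaurin's inequality gives
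\[
\frac\rho q\le\left(\frac{e_p(a)}{\binom qp}\right)^{1/p}\le\left(\frac{e_t(a)}{\binom qt}\right)^{1/t}\le\frac\rho q .
\]
Equality holds throughout and $e_p(a)>0$, so all entries of $a$ are equal to $1/q$. This forces $\rho=1$, a contradiction.

Finally, $\beta$ is attained by a complete multipartite graph, so $\beta^*<\beta$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:H} give the local clique-to-clique density theorem asked for in \cite{LLWW}, together with the diagonal case $p=t$. For $p>t$, Theorem~\ref{thm:beyond} determines when the answer to Problem~\ref{prob} is positive and reduces its value to a finite optimisation, but we have not found a closed formula. The example in part~(iii) indicates that the extremal graphs in this range combine the constructions above with those of Kruskal--Katona type. The first open case is $r=4$, $p=3$, $t=2$.

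It would also be interesting to replace the assumption that $G$ is $K_r$-free by an upper bound on its $K_r$-density. Our argument does not cover this, since the use of Hall's theorem in Lemma~\ref{lem:mink} depends on the clique number.

\end{document}
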